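\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheoremstyle{note}{8pt}{8pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{note}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\m}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\perp\!\!\!\perp}

\begin{document}

\title{The limits of multiply robust estimation of average treatment effects using instrumental variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a binary instrumental variable and a no-interaction assumption, the average treatment effect equals the average Wald estimand. Wang and Tchetgen Tchetgen (2018) gave an estimator that is valid under any one of three working models, and asked whether more robustness is possible. We answer this question by listing all usable working models. They fall into five explicit types. Models of these types permit uniform root-$n$ estimation, whereas other models permit no uniformly consistent estimator. Only three types are available if the instrument is modelled separately from the treatment and the outcome. In general, a parameterization by $k$ components supports at most $k$ minimal models and tolerates at most half of the $2^k$ patterns of misspecification. Both bounds are attained. The original parameterization for binary outcomes tolerates exactly 13 of 32 patterns, and changing one odds product gives the optimal 16. For any finite collection of usable models we construct a bounded estimator that, under regularity conditions, attains the nonparametric efficiency bound whenever at least one model is correct.
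\end{abstract}

\section{Introduction}

An instrumental variable (IV) makes it possible to learn about a treatment effect when some confounders have not been measured. Wang and Tchetgen Tchetgen (2018), henceforth WT, showed that under either of two no-interaction assumptions the average treatment effect (ATE) is the covariate average of the conditional Wald ratio. Cui and Tchetgen Tchetgen (2021) weakened these assumptions, and Chen et al.\ (2025) and Dong et al.\ (2025) extended the approach to general instruments.

With many covariates, estimation of this average relies on working models for some components of the likelihood. Okui et al.\ (2012) and Vansteelandt and Didelez (2018) studied doubly robust estimators that require a correct model for the conditional effect. Theorem 6 of WT removed this requirement. Their estimator is consistent and asymptotically normal if one of three models is correct, and it is efficient if all three are correct. In their Section 4.5 they observed that robustness depends on the parameterization, and left open whether it can be extended to models for further components.

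Some progress on this question is implicit in later work. Syrgkanis et al.\ (2019) expressed the efficient score through regressions on the covariates alone. For that parameterization Chen et al.\ (2025, Section 3.1) derived a bias formula from which four models can be read off. Such formulas describe one estimating function in one parameterization. They do not show which models remain to be found, or when no estimator can succeed. General results on double robustness (Robins and Rotnitzky, 2001; Rotnitzky et al., 2021; Ying, 2024) also concern estimating functions. We know of no earlier converse for the average Wald estimand.

In this paper we determine all usable working models. Three types correspond to the models of WT, with their first model reduced from four functions to two. Two further types form one-parameter families, in which neither the instrument propensity score nor the conditional effect need be modelled. The list allows us to find the largest degree of robustness over all parameterizations. For the five conditional means modelled by WT, the maximum is five minimal models, and no estimator tolerates more than 16 of the 32 patterns of misspecification. We also strengthen the efficiency statement of WT: our estimator has the same influence function whichever model is correct.

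The proofs borrow several ideas. The lower bound uses the random-cell argument of Robins and Ritov (1997), and its pointwise version is in the spirit of Ritov and Bickel (1990). Our first estimator combines pairwise affine estimators by a supremum and an infimum, as Juditsky and Nemirovski (2020) do for finite unions of convex sets. We control infinite unions through o-minimality; see Onshuus and Quiroz (2015) for its use in empirical process theory.

Section \ref{sec:frame} sets out the framework, and Section \ref{sec:char} classifies the working models. Estimators are constructed in Section \ref{sec:est}. Section \ref{sec:max} gives the maximal degree of robustness, and Section \ref{sec:disc} describes what remains open. Proofs are collected in the Appendix.

\section{Framework and notation}\label{sec:frame}

We observe $n$ independent copies of $(X,Z,D,Y)$, with empirical measure $\Pn$. The covariates $X$ take values in $\R^d$, and the instrument $Z$ and treatment $D$ are binary. The outcome $Y$ is either binary, or real-valued with $E(Y^2\mid X)\le1$. Let $p_z^D=E(D\mid Z=z,X)$, $p_z^Y=E(Y\mid Z=z,X)$ and $\delta^D=p_1^D-p_0^D$. The conditional and average Wald estimands are
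\[
\delta(X)=(p_1^Y-p_0^Y)/\delta^D,\qquad \Delta=E\,\delta(X).
\]
Suppose that $Z$ has no direct effect on $Y$, that $\delta^D\ne0$, and that an unmeasured $U$ satisfies $Z\ind U\mid X$ and $Y(d)\ind(D,Z)\mid(X,U)$. Theorem 1 of WT states that $\Delta$ is the ATE under either of the following assumptions:
\begin{itemize}
\item[A5.a] $E(D\mid Z=1,X,U)-E(D\mid Z=0,X,U)$ does not depend on $U$;
\item[A5.b] $E\{Y(1)-Y(0)\mid X,U\}$ does not depend on $U$.
\end{itemize}

It is convenient to use coordinates that are linear in the conditional law. Put
\[
W=(Z,D,Y,ZD,ZY,DY,ZDY),\qquad q(X)=E(W\mid X).
\]
For binary $Y$, the vector $q(X)$ determines the law of $(Z,D,Y)$ given $X$. We call the possible values of $q(X)$ \emph{attainable}. Denote the first five entries of $q\in\R^7$ by $(\pi,m,y,u,v)$, and define
\[
w=u-\pi m,\qquad \delta=\frac{v-\pi y}{w},\qquad b=y-\delta m .
\]
At $q(X)$ we have $w=\mathrm{Cov}(Z,D\mid X)=\pi(1-\pi)\delta^D$ and $b=p_0^Y-\delta p_0^D$, and $\delta$ is the conditional Wald estimand. Where $w\neq0$, the functions $(\delta,\pi,w,b,m)$ are coordinates for the first five entries of $q$. The positivity assumption of WT amounts to $|w|\ge c$ for some $c>0$. The letter $K$ denotes constants that depend only on $c$.

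The efficient influence function in the nonparametric model is $\varphi\{W;q(X)\}-\Delta$ (WT, Theorem 5), where
\begin{equation}\label{eq:phi}
\varphi(W;q)=\delta+w^{-1}\{ZY-\pi Y-yZ+\pi y-\delta(ZD-\pi D-mZ+\pi m)\}.
\end{equation}
We regard $\varphi(\cdot\,;q)$ as an affine function on $\R^7$. It is the tangent to $\delta$ at $q$.

The three models of WT specify the following functions of $X$:
\[
\m_1:\ (\delta,\delta^D,p_0^D,p_0^Y);\qquad \m_2:\ (\delta^D,\pi);\qquad \m_3:\ (\delta,\pi).
\]
For binary $Y$, they replace $p_0^D$ and $p_0^Y$ by the odds products $OP^D=p_0^Dp_1^D/\{(1-p_0^D)(1-p_1^D)\}$ and $OP^Y$, which is defined likewise.

We call a set or function \emph{definable} if it can be described by finitely many polynomials, exponentials, logarithms, inequalities and quantifiers over the reals. The logistic, hyperbolic tangent and odds product models of WT are definable. The definable sets form an o-minimal structure (Wilkie, 1996), and we use three consequences (Laskowski, 1992; van den Dries, 1998, Chapters 3, 5 and 6). Definable sets are Borel. A definable family of nonempty sets has a definable selection. A definable family of sets has finite Vapnik--Chervonenkis (VC) dimension.

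\section{Characterization of the usable working models}\label{sec:char}

Table \ref{tab:flats} lists five types of affine subspaces of $\R^7$, which we call \emph{flats}. Where $w\ne0$, the equations in the third column hold if and only if the components in the second column equal $(a_1,a_2)$ or $(a_1,a_2,a_3)$. Replacing $q$ by $W$ turns these equations into conditional moment restrictions.

\begin{table}[ht]
\centering\small
\caption{The flats. We require $a_2\ne0$ in type II, $(\lambda,a_3)\ne(0,0)$ in type IV, and $\lambda\ne0$ in type V.}\label{tab:flats}
\begin{tabular}{llll}
\toprule
Type & Fixed components & Affine equations & Value of $\delta$\\
\midrule
I & $\delta,\ b$ & $y-a_1m=a_2,\quad v-a_1u=a_2\pi$ & $a_1$\\[3pt]
II & $\pi,\ w$ & $\pi=a_1,\quad u-a_1m=a_2$ & $(v-a_1y)/a_2$\\[3pt]
III & $\delta,\ \pi$ & $\pi=a_2,\quad v-a_2y=a_1(u-a_2m)$ & $a_1$\\[3pt]
IV$_\lambda$ & $m,\ y-\lambda\delta,\ w+\lambda\pi$ & $m=a_1,\quad u-(a_1-\lambda)\pi=a_3,$ & $(y-a_2)/\lambda$ if $\lambda\ne0$,\\
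 & & $\lambda(v-a_2\pi)=a_3(y-a_2)$ & $(v-a_2\pi)/a_3$ if $a_3\ne0$\\[3pt]
V$_\lambda$ & $m,\ \delta+\lambda\pi,\ y-\lambda w$ & $m=a_1,\quad y-\lambda(u-a_1\pi)=a_3,$ & $a_2-\lambda\pi$\\
 & & $v=a_2(u-a_1\pi)+a_3\pi$ & \\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:flats}
Let $C\subset\R^7$ be a convex set on which $w\neq0$. Then $\delta$ is affine on $C$ if and only if $C$ is contained in a flat.
\end{theorem}

Types II and III are the models $\m_2$ and $\m_3$. Type I contains $\m_1$ and is the outcome model of Okui et al.\ (2012). Type IV$_0$ is the fourth model that is implicit in Chen et al.\ (2025). To our knowledge, the remaining flats have not been used before. For example, type IV$_\lambda$ with $\lambda=a_1$ specifies $E(D\mid X)$, $b(X)$ and $E(ZD\mid X)$, and gives
\[
\Delta=E\big[Z\{Y-b(X)\}/E(ZD\mid X)\big]
\]
when the denominator is positive.

We next show that the table is exhaustive in a statistical sense. Let $\Q$ be a compact, convex and definable set of attainable vectors on which $w\ne0$. One may take a small ball, or the attainable vectors satisfying $c\le\pi\le1-c$ and $p_0^D+c\le\rho\le p_1^D-c$ for a constant $\rho$. Let $T:\Q\to\R^l$ be a definable vector of components, and let $\tau(x;\theta)$ be a definable working model for it, with $\theta$ finite-dimensional. Write
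\[
\m_T=\{P:\ q(X)\in\Q\text{ and }T\{q(X)\}=\tau(X;\theta)\text{ almost surely, for some }\theta\}.
\]
Nothing is assumed about the other components. We suppose that the working model \emph{contains the constants}: for each $q\in\Q$ there is a $\theta$ with $\tau(\cdot\,;\theta)\equiv T(q)$. The usual regression models with an intercept have this property.

\begin{theorem}\label{thm:dich}
\quad
\begin{itemize}
\item[(i)] If every level set of $T$ in $\Q$ is contained in a flat, then some estimator satisfies
\[
\sup_{P\in\m_T}E(\hat\Delta-\Delta)^2=O(n^{-1}).
\]
\item[(ii)] Otherwise there is an $\eta>0$ such that, for every $n$ and every estimator,
\[
\sup_{P\in\m_T}P(|\hat\Delta-\Delta|\ge\eta)\ge1/2 .
\]
This holds even if $X$ is known to be uniform on $[0,1]^d$. Moreover, there is a working model for $T$, whose only unknown parameter is a change point, under which no estimator satisfies $\hat\Delta-\Delta=O_P(r_n)$ at every law for any sequence $r_n\to0$.
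\end{itemize}
\end{theorem}

Part (ii) does not use definability, and it persists on every domain larger than $\Q$. Its last statement shows that a theorem for arbitrary working models cannot assert even pointwise root-$n$ asymptotic normality outside the table.

WT model the law of $Z$ given $X$ separately from the law of $(D,Y)$ given $(Z,X)$. Within this practice, the answer to their question is negative, apart from the weakening of $\m_1$ to type I.

\begin{corollary}\label{cor:fact}
Let $\Q$ be a ball, and suppose that $\Delta$ can be estimated uniformly consistently in $\m_T$.
\begin{itemize}
\item[(i)] If $T$ depends only on the conditional means of $(D,Y,DY)$ given $Z$, then $\delta$ and $b$ are constant on each level set that meets the interior of $\Q$.
\item[(ii)] If $\pi$ is one of the components of $T$, then $\delta$ or $\delta^D$ is constant on each level set.
\end{itemize}
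\end{corollary}

\begin{remark}
The causal assumptions do not remove the obstruction in Theorem \ref{thm:dich}(ii). Let $Y$ be binary. At each value of $X$, let $U$ be a fair coin independent of $Z$, and set
\[
P(D=1\mid Z=z,U)=p_z^D+(2U-1)/8,\qquad P\{Y(d)=1\mid Z,D,U\}=g_d+(2U-1)h_d .
\]
Then A5.a holds, $E(DY\mid Z=z)=p_z^Dg_1+h_1/8$ and $E\{(1-D)Y\mid Z=z\}=(1-p_z^D)g_0-h_0/8$. These equations can be solved continuously for $(g_d,h_d)$. The construction therefore generates a whole ball around the law with $\pi=1/2$, $p_0^D=1/4$, $p_1^D=3/4$ and $Y$ an independent fair coin. On this ball the lower bounds concern the ATE itself.
\end{remark}

\section{Bounded, efficient and multiply robust estimation}\label{sec:est}

We now construct estimators for any finite collection of models from Table \ref{tab:flats}. Let $C(x,\theta)$ be a definable family of convex subsets of $[-2,2]^7$, each contained in a flat. The type and the constants of the flat may vary with $(x,\theta)$. We call
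\[
\m=\{P:\ |w(X)|\ge c\text{ and }q(X)\in C(X,\theta)\text{ almost surely, for some }\theta\}
\]
a \emph{flat model}. It is \emph{strong} if $|w|\ge c$ throughout every $C(x,\theta)$. The models $\m_1$ and $\m_2$ can be written as strong flat models, and so can $\m_3$ if the sign of $\delta^D$ is known or modelled. A finite union of strong flat models is a strong flat model, because the index of the model can be added to $\theta$. The members of the union need not be compatible with each other.

\subsection{Uniformly root-$n$ estimation}

\begin{lemma}\label{lem:sand}
In a strong flat model, there is a definable family of affine functions $\psi_{\theta,\theta'}(x,\cdot)$ on $\R^7$, with coefficients bounded by $K$, such that
\[
\psi_{\theta,\theta'}(x,\cdot)\ge\delta\ \text{ on }C(x,\theta),\qquad
\psi_{\theta,\theta'}(x,\cdot)\le\delta\ \text{ on }C(x,\theta').
\]
\end{lemma}

Thus $\Pn\psi_{\theta,\theta'}$ has nonnegative bias if $\theta$ is correct and nonpositive bias if $\theta'$ is correct. Define
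\[
\hat\Delta_u=\sup_\theta\,\inf_{\theta'}\,\Pn\psi_{\theta,\theta'}(X,W).
\]

\begin{theorem}\label{thm:unif}
Let $\m$ be a strong flat model. The class $\{\psi_{\theta,\theta'}\}$ has a finite VC index $V$, and for every $n$,
\[
\sup_{P\in\m}E(\hat\Delta_u-\Delta)^2\le KV/n .
\]
\end{theorem}

The parameter $\theta$ need not be identifiable, and the distribution of $X$ is arbitrary.

\subsection{Efficient estimation}

Consider flat models $\m^{(1)},\dots,\m^{(J)}$, given by nonempty sets $C_j(x,\theta)$. They need not be strong. We impose two regularity conditions for each $j$:
\begin{itemize}
\item[B1] for every $x$, the set $\{(\theta,q):q\in C_j(x,\theta)\}$ is compact;
\item[B2] there is an estimator $\hat\theta_j$ such that $\|\mathrm{dist}\{q(\cdot),C_j(\cdot,\hat\theta_j)\}\|_{L_2(P)}=O_P(n^{-1/2})$ for each $P\in\m^{(j)}$.
\end{itemize}
Condition B2 holds if $\hat\theta_j$ is root-$n$ consistent under its own model and $C_j$ is Lipschitz in $\theta$ in Hausdorff distance, uniformly in $x$. Under the usual rank conditions, one can use the estimators of WT or the moment restrictions in Table \ref{tab:flats}. No condition is placed on $\hat\theta_j$ when $\m^{(j)}$ is wrong.

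Let $\hat q$ be a regression estimator, with values in $[-2,2]^7$, that is consistent in $L_2(P)$ for every $P$. A truncated nearest neighbour estimator has this property (Stone, 1977). We need no rate of convergence.

First, split the sample in halves, as in Chernozhukov et al.\ (2018). For each observation, compute $\hat q$ and $\hat\theta_j$ from the other half. Let $\tilde q_j(x)$ be a nearest point to $\hat q(x)$ in $C_j(x,\hat\theta_j)\cap\{|w|\ge c/2\}$. If this set is empty, use a fixed point of $[-2,2]^7$ with $|w|\ge c/2$. Put
\[
\hat\Delta_j=\Pn\varphi\{W;\tilde q_j(X)\}.
\]

Second, screen the models. Let $h_j(x,\theta,\nu)=\max\{\nu^Tq:q\in C_j(x,\theta)\}$, and put
\[
S_j=\inf_\theta\,\sup_{B,\ |\nu|\le1}\Pn\big[1_B(X)\{\nu^TW-h_j(X,\theta,\nu)\}\big],\qquad
\hat{\mathcal J}=\{j:S_j\le n^{-1/4}\},
\]
where $B$ ranges over products of half-open intervals.

Finally, if $\hat{\mathcal J}$ is nonempty and the $\hat\Delta_j$ with $j\in\hat{\mathcal J}$ lie within $n^{-1/2}$ of each other, let $\hat\Delta$ be the first of them. Otherwise let $\hat\Delta=\hat\Delta_u$, computed for the union, if all the models are strong, and let $\hat\Delta=0$ if they are not.

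\begin{theorem}\label{thm:eff}
Assume B1 and B2.
\begin{itemize}
\item[(i)] At every law in $\m^{(1)}\cup\dots\cup\m^{(J)}$,
\begin{equation}\label{eq:lin}
\hat\Delta=\Pn\varphi\{W;q(X)\}+o_P(n^{-1/2}).
\end{equation}
Hence $\hat\Delta$ is asymptotically normal, and its asymptotic variance is the nonparametric efficiency bound. The sample variance of $\varphi\{W;\tilde q_j(X)\}$, for the first $j\in\hat{\mathcal J}$, is consistent for this bound.
\item[(ii)] If the models are strong, then $n^{1/2}(\hat\Delta-\Delta)$ is bounded in probability, uniformly over any subset of the union on which B2 holds uniformly.
\end{itemize}
\end{theorem}

For a binary outcome, truncating $\hat\Delta_u$ and $\hat\Delta$ to $[-1,1]$ gives bounded estimators. Truncation does not increase the error when $|\Delta|\le1$, and it preserves \eqref{eq:lin} when $|\Delta|<1$. For $\m_1,\m_2,\m_3$, WT obtain this asymptotic variance when all three models are correct. Theorem \ref{thm:eff} needs only one of them, and allows any further models from the table to be added.

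\section{The maximal degree of multiple robustness}\label{sec:max}

Since the number of models in a union is unrestricted, the remaining question is how much robustness a single parameterization can offer. Let $q_0$ be an interior attainable point with $w\ne0$. A \emph{parameterization} is a continuously differentiable coordinate system $T=(T_1,\dots,T_k)$ for the first $k$ entries of $q$ near $q_0$. We take $k=5$, which covers the conditional means modelled by WT, or $k=7$, which covers the full likelihood of a binary outcome.

A \emph{pattern} is the set $S\subset\{1,\dots,k\}$ of correctly modelled components. It is \emph{protected} if, on some ball around $q_0$, every level set of $(T_i)_{i\in S}$ is contained in a flat. For definable $T$ and definable working models, Theorem \ref{thm:unif} gives one estimator that is uniformly root-$n$ consistent on such a ball under all protected patterns. By Theorem \ref{thm:dich}, no estimator is uniformly consistent under an unprotected pattern when the working models contain the constants. The minimal protected patterns are the models counted by the terms ``triply robust'' and ``quadruply robust''.

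\begin{theorem}\label{thm:max}
\quad
\begin{itemize}
\item[(i)] Every parameterization protects at most $2^{k-1}$ patterns.
\item[(ii)] Every real-analytic parameterization has at most $k$ minimal protected patterns.
\end{itemize}
Both bounds are attained, at every $q_0$.
\end{theorem}

The bound in (i) is attained by $(\delta,b,\pi,\delta^D,p_0^D)$, with the last two entries of $q$ appended if $k=7$. The patterns containing $\{\delta,b\}$, $\{\pi,\delta^D\}$ or $\{\delta,\pi\}$ make up half of all patterns.

The bound in (ii) is attained for $k=5$ by
\begin{equation}\label{eq:five}
(\delta,\pi,w,y)=\sum_{s=1}^{4}T_s\,(1,s,-s^3,s^2),\qquad T_5=m .
\end{equation}
Here any four correct components suffice, and no three do. For $k=7$, sum over $s\le6$, let the last two entries of $q$ be $\sum_sT_s(s^4,s^5)$, and take $T_7=m$.

The quintuply robust parameterization \eqref{eq:five} protects only six patterns. For comparison, the four models $\{\delta,\pi\}$, $\{\pi,w\}$, $\{\delta,m,y\}$ and $\{w,m,y\}$ that follow from Chen et al.\ (2025) cover 15. The number of patterns is thus the more informative measure. The next result shows that a small change to the parameterization of WT makes it optimal in this sense.

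\begin{proposition}\label{prop:op}
Let $Y$ be binary.
\begin{itemize}
\item[(i)] The parameterization $(\delta,\delta^D,OP^D,OP^Y,\pi)$ protects exactly 13 patterns, namely those under which $\m_1$, $\m_2$ or $\m_3$ is correct.
\item[(ii)] Replace $OP^Y$ by
\[
OP^*=\frac{b\,(b+\delta)}{(1-b)(1-b-\delta)} .
\]
The resulting parameterization is variation independent on the laws with $0<b<1$ and $0<b+\delta<1$, and it protects 16 patterns.
\end{itemize}
\end{proposition}

Under A5.b we have $E(Y\mid Z,X)=E\{Y(0)\mid X\}+\delta(X)E(D\mid Z,X)$. In that case $b$ and $b+\delta$ are the conditional risks of $Y(0)$ and $Y(1)$, so $OP^*$ is the causal odds product. For laws outside the range in (ii), one can model $b$ directly.

\section{Discussion}\label{sec:disc}

The question of WT has two answers. If the working models respect the usual factorization of the likelihood, then no type of model can be added to their three. If they do not, then two further families become available. In either case a parameterization can tolerate half of all misspecification patterns, and no more.

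Our results have limits. The uniform upper bounds require convex sets on which the instrument is relevant, although Theorem \ref{thm:eff}(i) needs only positivity and the regularity conditions. The variance in Theorem \ref{thm:eff} is the nonparametric bound. At a law where some working models fail, an estimator that exploits the correct ones may have a smaller asymptotic variance, and we do not claim to attain that smaller bound. We have not studied the computation of $\hat\Delta_u$ and $S_j$, or finite sample performance. Finally, a non-binary instrument imposes overidentifying restrictions (Dong et al., 2025), and the corresponding classification remains open.

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{thm:flats}}

The last column of Table \ref{tab:flats} follows by substitution into $\delta w=v-\pi y$. This proves sufficiency.

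Conversely, suppose that $\delta$ agrees on $C$ with an affine function $\ell$. The polynomial identity
\[
v-\pi y=\ell\,(u-\pi m)
\]
holds on $C$, and hence on its affine hull. For an affine function $f$ on this hull, write $\dd f$ for its linear part. The cubic terms give $\dd\ell\,\dd\pi\,\dd m=0$, so one of these three linear forms vanishes.

If $\dd\ell=0$, then $\pi(y-\ell m)=v-\ell u$ is affine. Hence $\dd\pi\,\dd(y-\ell m)=0$, which gives type III or I.

If $\dd\pi=0$, then $w$ and $\ell w=v-\pi y$ are affine. Hence $\dd\ell\,\dd w=0$, which gives type III or II.

In the remaining case $\dd m=0$, while $\dd\ell$ and $\dd\pi$ are nonzero. Then $w$ is affine, and $v=\ell w+\pi y$ gives
\[
\dd\ell\,\dd w+\dd\pi\,\dd y=0 .
\]
If $\dd\ell$ and $\dd\pi$ are linearly independent, unique factorization gives $\dd y=\lambda\,\dd\ell$ for some $\lambda$, and then $\dd w=-\lambda\,\dd\pi$. This is type IV$_\lambda$. Otherwise $\dd\ell=-\lambda\,\dd\pi$ with $\lambda\ne0$, and then $\dd y=\lambda\,\dd w$. This is type V$_\lambda$. The side conditions in types II and IV follow from $w\ne0$. \qed

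\subsection{Proofs of Lemma \ref{lem:sand} and Theorem \ref{thm:unif}}

On $[-2,2]^7\cap\{|w|\ge c\}$, the function $\delta$ is a ratio of bounded Lipschitz functions whose denominator is bounded away from zero. It is therefore bounded by $K$, and Lipschitz with a constant $L\le K$.

Write $C=C(x,\theta)$ and $C'=C(x,\theta')$. If either set is empty, the constant $K$ or $-K$ has the required properties. Otherwise define, for $p\in\R^7$,
\[
g(p)=\sup_{q\in C}\{\delta(q)-L|p-q|\},\qquad f(p)=\inf_{q'\in C'}\{\delta(q')+L|p-q'|\}.
\]
Since $\delta$ is affine on each of the convex sets $C$ and $C'$, the function $g$ is concave and $f$ is convex. The Lipschitz property gives $g\le f$. By the separation theorem, there is an affine $\psi$ with $g\le\psi\le f$. It satisfies $\psi\ge\delta$ on $C$ and $\psi\le\delta$ on $C'$. Its slope has norm at most $L$, because $\psi(p)\le f(0)+L|p|$, and its intercept lies between $g(0)$ and $f(0)$. The admissible bounded coefficient vectors form a definable family of nonempty sets indexed by $(x,\theta,\theta')$. A definable selection proves the lemma.

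Now let $P\in\m$, with parameter $\theta_0$. Since $\psi_{\theta,\theta'}$ is affine in $W$, conditioning on $X$ gives
\[
P\psi_{\theta,\theta_0}\le\Delta\le P\psi_{\theta_0,\theta'}\qquad\text{for all }\theta,\theta'.
\]
Moreover, $\inf_{\theta'}\Pn\psi_{\theta_0,\theta'}\le\hat\Delta_u\le\sup_\theta\Pn\psi_{\theta,\theta_0}$. Therefore
\[
|\hat\Delta_u-\Delta|\le\sup_{\theta,\theta'}|(\Pn-P)\psi_{\theta,\theta'}|.
\]
The subgraphs of the $\psi_{\theta,\theta'}$ form a definable family, so $V<\infty$. For a measurable VC-subgraph class $\mathcal F$ with index $V$ and envelope $F$,
\begin{equation}\label{eq:vc}
E\sup_{f\in\mathcal F}|(\Pn-P)f|^2\le K\,V\,PF^2/n
\end{equation}
(van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). The required measurability holds because $\hat\Delta_u$ and the symmetrized suprema are definable functions of the data. Taking $F=K(1+|W|)$ and using $E|W|^2\le7$ completes the proof. \qed

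\subsection{Proofs of Theorem \ref{thm:dich} and Corollary \ref{cor:fact}}

For (i), let $C(x,\theta)$ be the convex hull of $\{q\in\Q:T(q)=\tau(x;\theta)\}$. This family is definable by Carath\'eodory's theorem. Each member lies in $\Q$ and in a flat, so Theorem \ref{thm:unif} applies with $c=\min_\Q|w|$.

For (ii), take a level set that lies in no flat. By Theorem \ref{thm:flats}, $\delta$ is not affine on its convex hull. Hence the level set contains points $q_1,\dots,q_l$, with convex weights $\omega_i$, such that
\[
3\eta=\Big|\sum_i\omega_i\delta(q_i)-\delta(\bar q)\Big|>0,\qquad \bar q=\sum_i\omega_iq_i\in\Q .
\]
Choose laws $H_i$ of $(Z,D,Y)$ under which $W$ has mean $q_i$, and put $\bar H=\sum_i\omega_iH_i$. Let $X$ be uniform on $[0,1]^d$, and let $\bar P$ have conditional law $\bar H$ everywhere. Next, cut the cube into $N$ equal slabs along its first coordinate. Independently for each slab, choose the conditional law $H_i$ with probability $\omega_i$. Call the resulting random law $P^*$. Both $\bar P$ and every realization of $P^*$ belong to $\m_T$, since the working model contains the constants.

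Given that the $n$ covariates fall in distinct slabs, the sample has the same distribution under $\bar P$ as under the mixture over $P^*$. The two distributions are therefore within $n^2/N$ in total variation. Also, $\Delta(P^*)\to\sum_i\omega_i\delta(q_i)$ in probability as $N\to\infty$. With probability tending to one, no number is then within $\eta$ of both $\Delta(P^*)$ and $\Delta(\bar P)$. The two error probabilities thus sum to at least $1-o(1)$, which proves the uniform bound.

For the pointwise statement, let $\tau(x;s)$ equal $T(q_1)$ for $x_1\le s$ and $T(\bar q)$ for $x_1>s$. Let $\mathcal P$ consist of the laws with uniform $X$ whose conditional law, for some $s\in[0,1]$, belongs to $\{H_1,\dots,H_l\}$ when $x_1\le s$ and equals $\bar H$ when $x_1>s$. This set is complete in total variation, and $\Delta$ is continuous on it.

Suppose that $\hat\Delta_n-\Delta=O_P(r_n)$ at every $P\in\mathcal P$. The sets
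\[
\mathcal P_M=\{P\in\mathcal P:\ P(|\hat\Delta_n-\Delta|>r_n^{1/2})\le1/4\text{ for all }n\ge M\}
\]
cover $\mathcal P$, and they are closed by Fatou's lemma. By Baire's theorem, one of them contains an open ball of $\mathcal P$. This ball contains a law with $s<1$. For small $\epsilon$, it also contains every law obtained by replacing $\bar H$ on $s<x_1\le s+\epsilon$ with an arrangement of the $H_i$. The slab argument on this strip gives, for every $n$, a worst-case probability of at least $1/2$ for an error of size $\epsilon\eta$. This contradicts the definition of $\mathcal P_M$.

Under the hypothesis of Corollary \ref{cor:fact}, every level set lies in a flat. In case (i), a level set through an interior point contains a segment along which only the law of $Z$ changes. Both $\pi$ and $m=p_0^D+\pi\delta^D$ vary along this segment, which leaves only type I. In case (ii), the case $\dd\pi=0$ in Appendix A shows that $\delta$ or $w=\pi(1-\pi)\delta^D$ is constant. \qed

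\subsection{Proof of Theorem \ref{thm:eff}}

\emph{Step 1: the bias.} Fix $x$ with $|w\{q(x)\}|\ge c$, and suppress $x$ and $j$. Let $r$ be the distance from $q$ to $C=C_j(x,\hat\theta_j)$, and let $e=|\hat q-q|$. We claim that
\begin{equation}\label{eq:bias}
|\tilde q-q|\le K(r+e),\qquad|\varphi(q;\tilde q)-\delta(q)|\le Kr(r+e).
\end{equation}
Both left sides are bounded, so we may assume that $r$ is smaller than a constant depending on $c$. The point $q^\circ$ of $C$ nearest to $q$ then has $|w|\ge c/2$. It follows that $|\tilde q-\hat q|\le|q^\circ-\hat q|\le r+e$. Thus $q$ and $q^\circ$ are both within $2(r+e)$ of $\tilde q$.

Consider $R(p)=w(p)\{\varphi(p;\tilde q)-\delta(p)\}$. This is a cubic polynomial with coefficients bounded by $K$, and its gradient vanishes at $\tilde q$. On the flat containing $C$, the function $\delta$ agrees with an affine function wherever $w\ne0$, and hence with its own tangent at $\tilde q$. Therefore $R(q^\circ)=0$. The mean value theorem gives $|R(q)|\le Kr(r+e)$, which proves \eqref{eq:bias}.

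\emph{Step 2: the correct models.} Let $P\in\m^{(j)}$, and condition on the training half of the sample. By \eqref{eq:bias}, B2 and the Cauchy--Schwarz inequality, the bias is at most
\[
K\|r\|_2(\|r\|_2+\|e\|_2)=o_P(n^{-1/2}).
\]
The coefficients of $\varphi(\cdot\,;q)$ are bounded and Lipschitz in $q$ on $[-2,2]^7\cap\{|w|\ge c/2\}$, and $E(|W|^2\mid X)\le7$. Hence $\varphi(W;\tilde q_j)-\varphi(W;q)$ tends to zero in $L_2(P)$, in probability. Chebyshev's inequality, applied to each half, gives \eqref{eq:lin} for $\hat\Delta_j$. The same $L_2$ convergence gives consistency of the sample variance.

Without using the consistency of $\hat q$, the conditional bias is at most $K\|r\|_2$ and the conditional variance is at most $K/n$. Hence $\hat\Delta_j-\Delta=O_P(n^{-1/2})$, uniformly wherever B2 holds uniformly.

\emph{Step 3: the screening.} The functions averaged in $S_j$ form a definable class with envelope $K(1+|W|)$. Let $s_j(\theta)$ be the supremum over $(B,\nu)$ of their expectations. By \eqref{eq:vc}, $S_j-\inf_\theta s_j(\theta)=O_P(n^{-1/2})$, uniformly in $P$. If $P\in\m^{(j)}$, the infimum is zero, so $j$ is retained with probability tending to one, uniformly.

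Suppose that $P$ is in the union but not in $\m^{(j)}$. If $s_j(\theta)=0$ for some $\theta$, then $\nu^Tq(X)\le h_j(X,\theta,\nu)$ almost surely, simultaneously for a countable dense set of $\nu$. Since $C_j(X,\theta)$ is compact and convex, this would imply $q(X)\in C_j(X,\theta)$ almost surely. Hence $s_j(\theta)>0$ for all $\theta$. By B1, the parameter set is compact and $h_j$ is upper semicontinuous in $\theta$. Fatou's lemma shows that $s_j$ is lower semicontinuous, so its infimum is positive. Thus $j$ is discarded with probability tending to one.

\emph{Step 4: conclusion.} At a fixed law, $\hat{\mathcal J}$ is the set of correct models with probability tending to one. By Step 2 the corresponding estimators differ by $o_P(n^{-1/2})$, which proves (i). For (ii), let $j$ be a correct model. When $j$ is retained, $\hat\Delta$ either equals $\hat\Delta_u$ or is within $n^{-1/2}$ of $\hat\Delta_j$. The claim follows from Theorem \ref{thm:unif} and Steps 2 and 3. \qed

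\subsection{Proof of Theorem \ref{thm:max}}

Let $e_i\in\R^5$ be the derivative of $(\delta,\pi,w,b,m)$ with respect to $T_i$. These vectors span $\R^5$. Consider the quadratic form
\[
Q=\dd\delta\,\dd w+\dd\pi\,(\dd b+m\,\dd\delta),
\]
and write $\langle e,e'\rangle=Q(e+e')-Q(e)-Q(e')$. The form has rank four, and its radical is spanned by the coordinate vector $\kappa$ of $m$. When $\dd m=0$, it equals $\dd\delta\,\dd w+\dd\pi\,\dd y$. In these five coordinates, the tangent spaces of the flats of types I--III are
\[
\T_{\rm I}=\{\dd\delta=\dd b=0\},\qquad \T_{\rm II}=\{\dd\pi=\dd w=0\},\qquad \T_{\rm III}=\{\dd\delta=\dd\pi=0\}.
\]
Those of types IV and V are two-dimensional subspaces of $\{\dd m=0\}$. The form $Q$ vanishes on all of them.

Call a set $F$ of indices \emph{free} if its complement is protected. Subsets of free sets are free. If $F$ is free, then at every point near $q_0$ the vectors $e_i$, $i\in F$, lie in one of these tangent spaces.

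\medskip\noindent\emph{Proof of (i).} Suppose that more than half of all sets are free. Then every singleton is free, so $Q(e_i)=0$ for all $i$. At a point near $q_0$, join $i$ and $j$ by an edge if $\langle e_i,e_j\rangle\ne0$. A free set contains no edge.

The Gram matrix has zero diagonal and rank four. Expanding a nonzero principal minor of order four shows that there are two disjoint edges. A third edge would create a path with three edges, a path with two edges and a separate edge, or three disjoint edges. The proportion of sets containing no edge would then be at most $8/16$, $15/32$ or $27/64$, respectively. Hence there are exactly two edges, which we place on the indices $1,\dots,4$. By continuity they are the same throughout a neighbourhood of $q_0$. For $i\ge5$, the vector $e_i$ is a multiple of $\kappa$. At least one of these is nonzero, say $e_5$.

Nine subsets of $\{1,\dots,4\}$ contain no edge, and four of these are pairs. If at most seven of the nine were free after adding the index $5$, the proportion of free sets would be at most $(9+7)/32$. Hence three of the pairs are free together with $5$. They span distinct three-dimensional spaces, which must be $\T_{\rm I}$, $\T_{\rm II}$ and $\T_{\rm III}$. Since $\T_{\rm I}\cap\T_{\rm II}$ is spanned by $\kappa$, we may label the indices so that, on a neighbourhood,
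\[
\T_{\rm I}=\mathrm{span}(e_2,e_4,\kappa),\qquad \T_{\rm II}=\mathrm{span}(e_1,e_3,\kappa),\qquad \T_{\rm III}=\mathrm{span}(e_3,e_4,\kappa).
\]
Locally, therefore,
\[
\delta=\delta(T_1),\qquad \pi=\pi(T_2),\qquad b=b(T_1,T_3),\qquad w=w(T_2,T_4),
\]
with $\delta'\pi'\neq0$. The fourth pair that contains no edge is $\{1,2\}$. Hence, identically,
\[
0=\langle e_1,e_2\rangle=\delta'\,\partial_2w+\pi'\,\partial_1b+m\,\delta'\pi'.
\]
This expresses $m$ as a function of $T_1,\dots,T_4$ alone, which contradicts $e_5\ne0$.

\medskip\noindent\emph{Proof of (ii).} We must count the maximal free sets. Work on a small box in the coordinates $T$, centred at $q_0$. Choose a point of the box at which each entry of each $e_i$, and each $\langle e_i,e_j\rangle$, is nonzero unless it vanishes on the whole box. Analyticity guarantees such a point, and we evaluate all vectors there. An index with $e_i=0$ belongs to every maximal free set. We discard these indices, which only decreases $k$.

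For $t\in\{{\rm I,II,III}\}$, the set $F_t=\{i:e_i\in\T_t\}$ is free, because the relevant derivatives vanish on the whole box. Call a maximal free set \emph{special} if it is one of the $F_t$, and \emph{ordinary} otherwise.

Let $A=\{i:\dd m(e_i)=Q(e_i)=0\}$ and $n_0=k-|A|$. Since the $e_i$ span $\R^5$, we have $n_0\ge1$. For $i\in A$, the matrix
\[
\begin{pmatrix}\dd\delta&\dd\pi\\-\dd y&\dd w\end{pmatrix}(e_i)
\]
is nonzero and has determinant $Q(e_i)=0$. It thus equals $\xi_i\zeta_i^T$. We say that $i$ \emph{carries} the left factor $\xi_i$ and the right factor $\zeta_i$, each defined up to scale. The vector $e_i$ lies in $\T_{\rm I}$, $\T_{\rm II}$ or $\T_{\rm III}$ exactly when $\zeta_i\propto(0,1)$, $\zeta_i\propto(1,0)$ or $\xi_i\propto(0,1)$, respectively. Call these three factors special. Each tangent plane of type IV or V consists of the vectors with a given non-special factor, and every non-special factor arises in this way.

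We first show that the indices carrying a given factor form a free set whenever their vectors span a plane. Let only these coordinates vary. Then $m$ is constant, and $\sigma=(\delta,\pi,w,y)$ satisfies $\langle\partial_i\sigma,\partial_j\sigma\rangle\equiv0$ for the constant nondegenerate form $\dd\delta\,\dd w+\dd\pi\,\dd y$ on $\R^4$. The array $\langle\partial_i\partial_j\sigma,\partial_l\sigma\rangle$ is symmetric in $(i,j)$ and antisymmetric in $(j,l)$, so it vanishes. Where $\sigma$ has rank two, its tangent plane is its own orthogonal complement, and so contains all the $\partial_i\partial_j\sigma$. The tangent plane is therefore locally constant. By analyticity, the whole level set maps into one affine plane with this direction, and hence lies in a flat. This covers a dense family of level sets. The property that $\delta$ is affine on the convex hull passes to the other level sets by continuity, and Theorem \ref{thm:flats} completes the claim.

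Let each index in $A$ give weight $1/2$ to each of its two factors, so that the total weight is $|A|$. The members of an ordinary set $F$ share a non-special factor. If the indices carrying some common factor of $F$ span a plane, then $F$ consists of all of these indices, and that factor has weight at least one. Otherwise $F$ lies in a class of $g$ parallel vectors, whose two factors are non-special and are carried by no other index. These two factors have total weight $g$. Since $g\le k-4\le3$, the class contains at most $g$ maximal free sets. Each ordinary set can thus be assigned its own unit of non-special weight.

Let $r$ be the number of ordinary sets. Let $s_0$ and $s_1$ be the numbers of special sets that avoid and meet $A$, respectively. Then $s_0+s_1\le3$. Also $s_0\le n_0$, because maximal sets are not nested. Each special set that meets $A$ accounts for weight at least $1/2$ on its special factor. Hence
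\[
r+s_0+s_1\le k-n_0+s_0+s_1/2 .
\]
The right side is less than $k+1$ unless $s_0=n_0=1$ and $s_1=2$. In that case the index outside $A$ is a maximal free set by itself, so the other two special sets lie within $A$. If such a set has at least two members, its special factor has weight at least one. If it is a singleton $\{i\}$, then by maximality no other index carries either factor of $i$, and the whole weight of $i$ is unassigned. Consequently $r\le|A|-2=k-3$, and the total is again at most $k$.

\medskip\noindent\emph{Attainment.} The example for (i) uses types I--III. Equation \eqref{eq:five} and its version for $k=7$ define coordinate systems, by the Vandermonde determinant. Varying only $T_s$, for $s<k$, stays in a flat of type IV$_{s^2}$. Varying only $m$ stays in a flat of type III. For distinct $s,s'<k$, we have $\langle e_s,e_{s'}\rangle=-(s-s')(s^2-s'^2)\ne0$. If $T_s$ and $m$ both vary, then $\delta$, $\pi$ and $m$ all vary, whereas each flat fixes one of them. The maximal free sets are therefore the $k$ singletons. \qed

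\subsection{Proof of Proposition \ref{prop:op}}

(i) By Corollary \ref{cor:fact}(ii), a pattern containing $\pi$ is protected exactly when it also contains $\delta$ or $\delta^D$. There are 12 such patterns.

By Corollary \ref{cor:fact}(i), a protected pattern without $\pi$ must determine $\delta$ and $b=p_0^Y-\delta p_0^D$. It therefore contains $\delta$. Put
\[
\rho^D=\frac{p_0^D(1-p_0^D)}{p_0^D(1-p_0^D)+p_1^D(1-p_1^D)},
\]
and define $\rho^Y$ likewise. Differentiating the logarithm of $OP^D$ gives $\partial p_0^D/\partial\delta^D=-\rho^D$ and $\partial p_0^D/\partial OP^D>0$. The same holds for $Y$, whose risk difference is $\delta\delta^D$. Hence
\[
\frac{\partial b}{\partial OP^Y}>0,\qquad
\frac{\partial b}{\partial OP^D}=-\delta\,\frac{\partial p_0^D}{\partial OP^D},\qquad
\frac{\partial b}{\partial\delta^D}=\delta(\rho^D-\rho^Y).
\]
None of these vanishes on an open set. The only protected pattern without $\pi$ is therefore $\{\delta,\delta^D,OP^D,OP^Y\}$.

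(ii) The map from two probabilities to their difference and odds product is a diffeomorphism from $(0,1)^2$ onto $(-1,1)\times(0,\infty)$ (Richardson et al., 2017). Thus $(\delta,OP^*)$ parameterizes $(b,b+\delta)\in(0,1)^2$, and $(\delta^D,OP^D)$ parameterizes $(p_0^D,p_1^D)\in(0,1)^2$. For all such values,
\[
p_z^Y=(1-p_z^D)\,b+p_z^D\,(b+\delta)\in(0,1),
\]
which proves variation independence. The 16 patterns containing $\{\delta,OP^*\}$, $\{\pi,\delta^D\}$ or $\{\delta,\pi\}$ are protected by types I--III. By Theorem \ref{thm:max}(i) there are no others. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\leavevmode Chen, S., Zhang, P. and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

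Cui, Y. and Tchetgen Tchetgen, E. (2021). A semiparametric instrumental variable approach to optimal treatment regimes under endogeneity. \emph{J. Amer. Statist. Assoc.} 116, 162--173.

Dong, M., Liu, L., Tang, D., Liu, G., Xu, W. and Wang, L. (2025). Average treatment effect estimation with non-binary instrumental variables. arXiv:2510.14368.

Juditsky, A. and Nemirovski, A. (2020). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. \emph{Inf. Inference} 9, 423--453.

Laskowski, M. C. (1992). Vapnik--Chervonenkis classes of definable sets. \emph{J. London Math. Soc.} 45, 377--384.

Okui, R., Small, D. S., Tan, Z. and Robins, J. M. (2012). Doubly robust instrumental variable regression. \emph{Statist. Sinica} 22, 173--205.

Onshuus, A. and Quiroz, A. J. (2015). Metric entropy estimation using o-minimality theory. arXiv:1511.07098.

Richardson, T. S., Robins, J. M. and Wang, L. (2017). On modeling and estimation for the relative risk and risk difference. \emph{J. Amer. Statist. Assoc.} 112, 1121--1130.

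Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} 18, 925--938.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16, 285--319.

Robins, J. M. and Rotnitzky, A. (2001). Comment on ``Inference for semiparametric models: some questions and an answer''. \emph{Statist. Sinica} 11, 920--936.

Rotnitzky, A., Smucler, E. and Robins, J. M. (2021). Characterization of parameters with a mixed bias property. \emph{Biometrika} 108, 231--238.

Stone, C. J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.} 5, 595--620.

Syrgkanis, V., Lei, V., Oprescu, M., Hei, M., Battocchi, K. and Lewis, G. (2019). Machine learning estimation of heterogeneous treatment effects with instruments. arXiv:1905.10176.

van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

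van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Vansteelandt, S. and Didelez, V. (2018). Improving the robustness and efficiency of covariate-adjusted linear instrumental variable estimators. \emph{Scand. J. Stat.} 45, 941--961.

Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{J. R. Stat. Soc. B} 80, 531--550. arXiv:1611.09925.

Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9, 1051--1094.

Ying, A. (2024). Deepening the understanding of double robustness geometrically. arXiv:2404.13960.

\endgroup
\end{document}
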